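# Superexponential convergence of exact diagonalization with a Padé lattice Hamiltonian: Contact-interacting gas on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fock-space calculations for one-dimensional gases with contact interactions converge slowly in the number $M$ of single-particle modes. The transcorrelated method of Jeszenszki, Luo, Alavi, and Brand reduces the observed energy error from $M^{-1}$ to $M^{-3}$. For the same homogeneous gas we construct an explicit effective Hamiltonian that acts on a Fock space of the same dimension and also has at most three-body terms. We prove that each of its levels converges with an error of at most $(C/M)^{2M}$, for any particle number, any statistics, and either sign of the interaction. For $N$ repulsive bosons the ground-state energy is an upper bound, and with three modes per particle its error is exponentially small in $N$. The construction uses the integrability of the homogeneous gas and does not cover traps.

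## I. INTRODUCTION

Ultracold atoms in a narrow waveguide interact through a $\delta$ potential. Their spectrum is often computed by diagonalizing the Hamiltonian in the Fock space of $M$ single-particle modes. The wave function has a cusp wherever two particles meet, and with $M$ plane waves the energy error decays only as $M^{-1}$.

Several remedies exist. Renormalizing the coupling constant gives $M^{-2}$ for three and six fermions [1]. More elaborate effective interactions [2] and improved lattice actions [3] remove further parts of the error. Jeszenszki *et al.* [1] absorbed the cusp into a Jastrow factor, which produces a non-Hermitian Hamiltonian with three-body terms. They found an error $M^{-3}$ numerically for spin-$\frac12$ fermions on a ring, and supported it with an estimate for two particles. Later applications, including those that keep the full three-body term, rely on the same law [4]. High accuracy has also been reached by leaving Fock space and expanding in the gaps between particles [5]. All published rates that we know of for Fock-space Hamiltonians with few-body terms are powers of $M$.

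Here we treat the cusp exactly to all orders, using Gutkin's integral-reflection operators in their polynomial form [6–8]. The only approximation is made in the periodic boundary condition, where $e^{iL\lambda}$ is replaced by its diagonal Padé approximant. The resulting problem is equivalent to a three-body Hamiltonian $H_M$ on $M$ sites, whose eigenvalues satisfy

$$|E_k^M-E_k|\le (C/M)^{2M}.\tag{1}$$

Two further ingredients come from earlier work. Factoring a Padé approximant into midpoint steps of complex length is known for one-body wave equations [9]. Integrable lattice versions of the Bose gas go back to Izergin and Korepin [10] (see also [11,12]), and our bosonic Bethe equations are of their type with site-dependent parameters. To our knowledge, the Padé choice of these parameters, the closed form of $H_M$ for all statistics, and the convergence results are new.

Sections II A–II C set up the problem and define $H_M$. Section II D derives its spectrum, Sec. II E excludes spurious states, and Sec. II F proves Eq. (1). Section III gives explicit bounds for repulsive bosons, and Sec. IV concludes. All results are analytical.

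## II. THEORY

### A. Contact interaction on a ring: cusp conditions to all orders

In units $\hbar^2/2m=1$ the Hamiltonian is

$$H=-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c\in\mathbb R,\tag{2}$$

with periodic boundary conditions on $[0,L]$. It is defined by its sesquilinear form $q$ on the periodic Sobolev space $H^1$.

Statistics enter through a *sector*, the range of an orthogonal projector $\Pi$ that is a linear combination of particle permutations. Examples are spinless bosons [13] and spin-$\frac12$ fermions with fixed $N_\uparrow,N_\downarrow$ [14]. The eigenvalues in the chosen sector are $E_1\le E_2\le\cdots$.

An *ordering* $w$ lists the particles from left to right and labels a region of the cube $[0,L]^N$. We describe the wave function in this region by a linear functional $\varphi_w$ on polynomials in $X_1,\dots,X_N$. Formally, $\Psi_w(x)=\varphi_w(e^{ix\cdot X})$. If $w'$ arises from $w$ by moving $i$ past its right neighbor $j$, we require

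$$\varphi_{w'}(g)=\varphi_w(R_{ij}g),\qquad R_{ij}=1-ic\,\frac{1-s_{ij}}{X_i-X_j},\tag{3}$$

where $s_{ij}$ exchanges $X_i$ and $X_j$.

The operator $R_{ij}-1$ lowers the degree and commutes with multiplication by polynomials symmetric in $X_i,X_j$. It is known that $R_{ij}R_{ji}=1$ and $R_{ij}R_{il}R_{jl}=R_{jl}R_{il}R_{ij}$ [6–8]. One $\varphi_w$ can therefore be chosen freely, and it determines the others.

Inserting $g=e^{ix\cdot X}$ and $g=i(X_j-X_i)e^{ix\cdot X}$ at $x_i=x_j$ gives the cusp conditions of Eq. (2),

$$\Psi_w=\Psi_{w'},\qquad(\partial_j-\partial_i)(\Psi_w-\Psi_{w'})=2c\,\Psi_w .\tag{4}$$

Exact periodicity would read $\varphi_{jv}(g)=\varphi_{vj}(e^{iLX_j}g)$, where $v$ is any ordering of the particles other than $j$.

### B. Padé factor and single-particle basis

Throughout, $M$ is odd. Define numbers $a_1,\dots,a_M$, taken in any order, by

$$Q(X)=\sum_{r=0}^M\frac{(2M-r)!\,M!}{(2M)!\,r!\,(M-r)!}(iLX)^r=\prod_{m=1}^M(1+ia_mX),\qquad B(X)=\frac{Q(X)}{Q(-X)}.$$

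The set $\{a_m\}$ is closed under complex conjugation. We use three classical facts [15]. First, $\operatorname{Re}a_m>0$. Second, $Q(X)\to e^{iLX/2}$ locally uniformly, so that $\alpha=\max|a_m|\to0$. Third, with $z=iLX$,

$$e^{z}Q(-X)-Q(X)=\frac{(-1)^Mz^{2M+1}}{(2M)!}\int_0^1t^M(1-t)^Me^{tz}\,dt .$$

Stirling's formula gives $M!/(2M)!\le(e/4M)^M$. On each fixed disc we thus have, for large $M$,

$$|B(X)-e^{iLX}|\le\varepsilon_M=(C/M)^{2M}.\tag{5}$$

Each site carries three real parameters,

$$h_m=a_m+\bar a_m,\qquad \mu_m=|a_m|^2/h_m,\qquad \nu_m=-\operatorname{Im}a_m/h_m .$$

The $h_m$ are positive and sum to $L$, so they act as lattice spacings.

For $y\in\mathbb C^M$ there are unique link values $\chi_0,\dots,\chi_M$ with $\chi_M=\chi_0$ that solve the first of the equations

$$y_m=\frac{\bar a_m\chi_m+a_m\chi_{m-1}}{h_m},\qquad (py)_m=\frac{\chi_m-\chi_{m-1}}{ih_m},\tag{6}$$

because $\prod_m(-a_m/\bar a_m)=-1$. The second equation defines the momentum matrix $p$. Solving the recursion gives

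$$p_{mn}=\frac{\operatorname{Im}a_m}{|a_m|^2}\delta_{mn}+\operatorname{sgn}(m-n)\frac{\beta_m\bar\beta_nh_n}{2i},\qquad\beta_m=\frac1{a_m}\prod_{r\le m}\Big(-\frac{a_r}{\bar a_r}\Big).$$

This matrix is Hermitian for the weights $h_m$.

The discrete counterparts of $e^{ixX}$ on links and sites are

$$F_m=\prod_{r\le m}(1+ia_rX)\prod_{r>m}(1-i\bar a_rX),\qquad f_m=\frac{F_m}{1+ia_mX}=\frac{F_{m-1}}{1-i\bar a_mX}.\tag{7}$$

In particular, $F_0=Q(-X)$ and $F_M=Q(X)$.

For real $\lambda$ write $B(\lambda)=e^{i\theta(\lambda)}$ with $\theta(0)=0$. The phase $\theta$ is odd, and $\theta'=\sum_mh_m|1+ia_m\lambda|^{-2}>0$. It runs from $-M\pi$ to $M\pi$. Hence $p$ has the eigenvectors $f_m(\kappa_l)$ with eigenvalues

$$\kappa_l=\theta^{-1}(2\pi l),\qquad |l|\le\tfrac{M-1}2 .$$

These modes carry the same labels as the plane waves of Ref. [1], and $\kappa_l\to2\pi l/L$ by Eq. (5).

### C. Effective Hamiltonian and three-body terms

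A lattice wave function is $\psi(m_1,\dots,m_N)$ with $1\le m_j\le M$. For spin-$\frac12$ fermions the sector has dimension $\binom M{N_\uparrow}\binom M{N_\downarrow}$, as in Ref. [1].

Let $\delta_{ij}=\delta_{m_im_j}$, let $n_j=\sum_{i\ne j}\delta_{ij}$, and let $p_j$ be $p$ acting on particle $j$. Next to $\delta_{ij}$ or $n_j$, the symbols $h,\mu,\nu$ are evaluated on the site $m_j$. We define

$$G_j=1+c\mu n_j,\qquad P_j=p_jG_j+c\nu n_j,$$

$$\boxed{H_M=\sum_jP_j^2+c\sum_{i\ne j}\Big(p_j\,\mu\delta_{ij}P_i+p_j\,\nu\delta_{ij}+\nu\delta_{ij}P_j+\frac{\delta_{ij}}h\Big)+c^2\!\sum_{i<j<l}\!\delta_{ij}\delta_{jl}.}\tag{8}$$

The coefficients depend only on $M$, $L$, and $c$. Each term involves at most three particles and three sites, so the second-quantized operator has $O(M^3)$ terms.

The spectrum is real whenever all $G_j$ are positive, in particular for $c\ge0$. To see this, consider the on-site Jastrow weight

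$$e^{2\tau}=\prod_m\prod_{r=0}^{N_m-1}(1+rc\mu_m),$$

where $N_m$ is the occupation of site $m$. It equals $G_j$ times a factor independent of $m_j$. Thus $P_j$ is Hermitian for the weight $e^{2\tau}\prod_jh_{m_j}$. Substituting $p_j=(P_j-c\nu n_j)G_j^{-1}$ turns the sum of the first three terms in the bracket into

$$\sum_{i\ne j}P_j\frac{\mu\delta_{ij}}{G_j}P_i+\sum_j\Big\{P_j,\frac{\nu n_j}{G_j}\Big\}-c\sum_j\frac{\nu^2n_j^2}{G_j},$$

which is Hermitian for the same weight. So $H_M$ is the transcorrelated form $e^{-\tau}H'e^{\tau}$ of a Hermitian lattice operator $H'$. The convergence proof does not need this property.

### D. Spectrum of the effective Hamiltonian

Let $\mathcal U$ be the space of families $\varphi=(\varphi_w)$ that satisfy Eq. (3) and the Padé boundary condition

$$\varphi_{jv}\big(Q(-X_j)g\big)=\varphi_{vj}\big(Q(X_j)g\big)\qquad\text{for all }j,v,g.\tag{9}$$

The Appendix shows that $\dim\mathcal U=M^N$, and that $\mathcal U$ has a basis depending polynomially on $c$. Permutations act on $\mathcal U$ by relabeling. A symmetric polynomial $e$ acts by $(e\varphi)_w(g)=\varphi_w(eg)$. Let $\mathcal E$ denote the action of $\sum_jX_j^2$.

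We now prove that *in every sector and for every $c$, the operators $H_M$ and $\mathcal E$ have the same eigenvalues with the same algebraic multiplicities.*

For a configuration $(m_1,\dots,m_N)$ put $f=\prod_jf_{m_j}(X_j)$. Define $\psi=J\varphi$ by

$$\psi(m_1,\dots,m_N)=\varphi_w(f),$$

where $w$ lists the particles by increasing site. The order within a site is irrelevant, because $f$ is symmetric in the corresponding variables.

#### 1. Reordering within a site

Let $u_j=\varphi_w(X_jf)$ and $v_j=\varphi_w(X_j^2f)$. When $j$ moves to the right past a particle $i$ on the same site, Eq. (3) gives

$$u_j\to u_j-ic\psi,\qquad u_i\to u_i+ic\psi,\qquad v_j\to v_j-ic(u_i+u_j).$$

Exchanges that do not involve $j$ leave $u_j$ and $v_j$ unchanged. Suppose $j$ has $n_j^-$ particles of its site to its left and $n_j^+$ to its right. Then

$$u_j=U_j-\tfrac{ic}2(n_j^--n_j^+)\psi,$$

with $U_j$ independent of $w$.

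Superscripts f and l will mean that $j$ is first or last on its site. Starting from the first place, the $t$-th move changes $v_j$ by $-ic\,[U_i+U_j-ic(2t-1-n_j)\psi]$. Summing over $t$ gives

$$v_j=v_j^{\rm f}-ic\sum_{i\text{ left of }j}\delta_{ij}(U_i+U_j)+c^2n_j^-n_j^+\psi .$$

Put $Z_j=\sum_{i\ne j}\delta_{ij}(U_i+U_j)$ and $W_j=\frac12(v_j^{\rm f}+v_j^{\rm l})$. Then

$$u_j^{\rm f,l}=U_j\pm\tfrac{ic}2n_j\psi,\qquad v_j^{\rm f,l}=W_j\pm\tfrac{ic}2Z_j .\tag{10}$$

The sum $\sum_jn_j^-n_j^+$ counts the triples of particles that share a site. Therefore

$$J\mathcal E\varphi=\sum_jv_j=\sum_jW_j+c^2\sum_{i<j<l}\delta_{ij}\delta_{jl}\,\psi .\tag{11}$$

#### 2. Moving one particle around the ring

Fix the sites of all particles except $j$. For $0\le m\le M$ define

$$\chi_m=\varphi_w\Big(F_m(X_j)\prod_{i\ne j}f_{m_i}(X_i)\Big),$$

where $w$ places $j$ after the particles on sites $\le m$ and before the rest. Define $\chi'_m$ in the same way with an extra factor $X_j$. Equation (9) gives $\chi_0=\chi_M$ and $\chi'_0=\chi'_M$.

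At $m=m_j$, with $a=a_m$, Eq. (7) gives

$$\chi_{m-1}=\psi-i\bar au_j^{\rm f},\quad\chi_m=\psi+iau_j^{\rm l},\quad\chi'_{m-1}=u_j^{\rm f}-i\bar av_j^{\rm f},\quad\chi'_m=u_j^{\rm l}+iav_j^{\rm l}.$$

Inserting Eq. (10), we find

$$\frac{\bar a\chi_m+a\chi_{m-1}}h=G_j\psi,\qquad\frac{\chi_m-\chi_{m-1}}{ih}=U_j-c\nu n_j\psi,$$

$$\frac{\bar a\chi'_m+a\chi'_{m-1}}h=U_j+c\nu n_j\psi+c\mu Z_j,\qquad\frac{\chi'_m-\chi'_{m-1}}{ih}=W_j-\frac{cn_j}h\psi-c\nu Z_j .$$

By Eq. (6), in each line the second expression is $p_j$ applied to the first. Hence $U_j=P_j\psi$ and

$$W_j=p_j\big(U_j+c\nu n_j\psi+c\mu Z_j\big)+c\nu Z_j+\frac{cn_j}h\psi .$$

Substitution into Eq. (11) yields $J\mathcal E=H_MJ$.

#### 3. Invertibility

The $f_m$ form a basis of the polynomials of degree below $M$. Indeed, at $X=i/a_1$ only $f_1$ is nonzero, and one continues inductively after dividing by $1+ia_1X$. So $J$ is invertible at $c=0$, and hence for all but finitely many $c$.

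The map $J$ also commutes with permutations. For these $c$ we therefore have $\operatorname{tr}\Pi\mathcal E^r=\operatorname{tr}\Pi H_M^r$ for all $r\ge0$. Both sides are polynomials in $c$, so the equality holds for all $c$. This proves the claim.

### E. Absence of spurious low-energy states

The symmetric polynomials commute on $\Pi\mathcal U$. Every eigenvalue of $H_M$ thus has the form $E=\sum_j\lambda_j^2$, where the *rapidities* $\lambda_j$ belong to a joint eigenvector, $e\varphi=e(\lambda)\varphi$. The rapidities may be complex or coincide. Let $\Lambda=\max|\lambda_j|$ and fix $c_0>0$.

We show that there are $\Lambda_0$ and $M_0$, depending only on $N,L,c_0$, such that

$$\operatorname{Re}E\ge\Lambda^2/2\qquad\text{if }\Lambda>\Lambda_0,\ M\ge M_0,\ |c|\le c_0 .\tag{12}$$

Bounded energy therefore implies bounded rapidities, uniformly in $M$.

Each $\varphi_w$ annihilates the ideal generated by the polynomials $e(X)-e(\lambda)$. The zeros of this ideal are the permutations $\xi$ of $\lambda$. Hence $\varphi_w(g)$ depends on finitely many Taylor coefficients of $g$ at these points. Since $R_{ij}$ preserves the ideal, Eqs. (3) and (9) extend to functions holomorphic near the points $\xi$.

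Consider the functions that equal a monomial in $X-\xi$ near one point $\xi$ and vanish near the others. Take the largest degree for which some $\varphi_w$ is nonzero on such a function, and call the functions of that degree *top monomials*. Inside any $\varphi_w$, multiplying a top monomial by a holomorphic function amounts to multiplying it by that function's value at $\xi$.

Suppose that some $\operatorname{Im}\lambda_j$ exceeds $\Lambda/(2\sqrt N)$. Among the numbers $0,\operatorname{Im}\lambda_1,\dots,\operatorname{Im}\lambda_N$ there is then a gap on the positive axis of length at least $\gamma=\Lambda/(2N^{3/2})$. Call the $r$ rapidities above this gap *high*.

For a set $S$ of $r$ positions, let $A_S$ be the maximum of $|\varphi_w(g)|$ over top monomials $g$ at $\xi$. Here $(w,\xi)$ ranges over all pairs for which the particles with high $\xi_j$ occupy the positions $S$ in $w$.

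If exactly one of the neighbors $i,j$ is high, Eq. (3) reads

$$\varphi_{w'}(g)=\Big(1-\frac{ic}{\xi_i-\xi_j}\Big)\varphi_w(g)-\frac{ic}{\xi_i-\xi_j}\,\varphi_w(s_{ij}g).$$

The pairs $(w',\xi)$ and $(w,s_{ij}\xi)$ both belong to the set $S'$ in which the two positions are exchanged. With $\zeta=c_0/\gamma\le\frac12$ this gives

$$A_S\le\frac{1+\zeta}{1-\zeta}A_{S'}\le e^{3\zeta}A_{S'}.$$

Thus all $A_S$ are positive. For the sets of the first and last $r$ positions we get $A_{\rm last}\le e^{3N^2\zeta}A_{\rm first}$.

On the other hand, $r$ applications of Eq. (9) give

$$A_{\rm first}\le A_{\rm last}\prod_{\rm high}|B(\lambda_j)|.$$

For $\operatorname{Im}\lambda>0$ and $|\lambda|\le\Lambda$ we have

$$|B(\lambda)|^2=\prod_m\Big(1-\frac{2h_m\operatorname{Im}\lambda}{|1-i\bar a_m\lambda|^2}\Big)\le\exp\Big(-\frac{2L\operatorname{Im}\lambda}{(1+\alpha\Lambda)^2}\Big).$$

Together these inequalities require

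$$\frac{\Lambda}{1+\alpha\Lambda}\le b:=\Big(\frac{12N^4c_0}L\Big)^{1/2}.$$

For large $M$ we have $\alpha b\le\frac12$, and then $\Lambda\le2b$.

Choose $\Lambda_0=\max(2b,4N^{3/2}c_0)$, which also ensures $\zeta\le\frac12$. For $\Lambda>\Lambda_0$ the supposition is then impossible. Rapidities in the lower half-plane are treated in the same way, using $1/B(\lambda)=B(-\lambda)$ and exchanging first and last. Hence $|\operatorname{Im}\lambda_j|\le\Lambda/(2\sqrt N)$ for all $j$. Equation (12) follows from $\operatorname{Re}\lambda^2=|\lambda|^2-2(\operatorname{Im}\lambda)^2$.

### F. Convergence rate for the energy

Let $E_k^M$ be the eigenvalues of $H_M$ in the chosen sector, counted with algebraic multiplicity and ordered by real part.

**Main result.** *For every $N$, $L$, real $c$, sector, and index $k$, there is a constant $C$ such that $|E_k^M-E_k|\le(C/M)^{2M}$ for all sufficiently large odd $M$.*

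The proof has three steps.

#### 1. Continuum wave functions

Let $\mathcal W\subset\Pi\mathcal U$ be a $d$-dimensional subspace that is invariant under the symmetric polynomials. Suppose that the eigenvalues of $\mathcal E$ on $\mathcal W$ have real part at most $\Omega$. By Eq. (12), its rapidity sets $\lambda^{(1)},\dots,\lambda^{(d)}$ lie in a fixed disc of radius $\Lambda_1$. Constants in this step depend only on $N,L,c_0,\Omega,d$.

Triangularize the symmetric polynomials on $\mathcal W$. The product over $s$ of the operators $\prod_i(t-X_i)-\prod_i(t-\lambda_i^{(s)})$ then vanishes on $\mathcal W$ identically in $t$. Setting $t=X_j$ shows that

$$\varphi_w\big(D(X_j)g\big)=0,\qquad D(t)=\prod_{s,i}\big(t-\lambda_i^{(s)}\big),$$

for all $\varphi\in\mathcal W$ and all $w,j,g$.

Let $\|\varphi\|$ be the largest value of $|\varphi_w|$ on the monomials of degree below $Nd$ in each variable. Division by $D(X_1),\dots,D(X_N)$ extends $\varphi_w$ to holomorphic functions, with

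$$|\varphi_w(g)|\le C\|\varphi\|\sup_{|X_j|\le\Lambda_1+1}|g| .\tag{13}$$

By Taylor approximation, Eqs. (3) and (9) persist for $g$ holomorphic on a slightly larger polydisc.

Define $\Psi[\varphi]$ to be $\Psi_w(x)=\varphi_w(e^{ix\cdot X})$ in the region $w$. It obeys the cusp conditions (4) exactly, and $-\Delta\Psi[\varphi]=\Psi[\mathcal E\varphi]$ within each region. Its Lipschitz norm is at most $C\|\varphi\|$.

Conversely, $\|\varphi\|\le C\|\Psi[\varphi]\|_{L^2}$. Otherwise there would be a sequence with $\|\varphi\|=1$ and $\Psi\to0$, along which $D$ and the values defining $\|\varphi\|$ converge. Some limiting $\Psi_w$ would be entire, would vanish on an open set, and would have a nonzero Taylor coefficient, which is impossible.

For large $M$, the polynomial $Q(-X)$ has no zeros in the relevant disc. Equation (9) then gives

$$\Psi_{vj}\big|_{x_j+L}-\Psi_{jv}\big|_{x_j}=\varphi_{vj}\big([e^{iLX_j}-B(X_j)]\,e^{ix\cdot X}\big).$$

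By Eqs. (5) and (13), this mismatch and its first derivatives are $O(\varepsilon_M)\|\varphi\|$.

We remove the mismatch by setting

$$\tilde\Psi=\prod_j(1-\Gamma_j)\Psi,\qquad\Gamma_j\Psi=\frac{x_j}L\big(\Psi|_{x_j=L}-\Psi|_{x_j=0}\big).$$

The $\Gamma_j$ commute and are bounded on Lipschitz functions. So $\tilde\Psi$ is periodic, lies in the sector, and differs from $\Psi$ by $O(\varepsilon_M)\|\varphi\|$ in Lipschitz norm.

In Green's formula for $\Psi$, the interior surface terms cancel the contact term by Eq. (4). The remaining boundary terms contain only the mismatch. For every periodic $\eta\in H^1$ we obtain

$$\big|q(\eta,\tilde\Psi[\varphi])-\langle\eta,\tilde\Psi[\mathcal E\varphi]\rangle\big|\le C\varepsilon_M\|\varphi\|\,\|\eta\|_{H^1}.\tag{14}$$

#### 2. Location and multiplicity of eigenvalues

Choose $C_0$ such that $q+C_0$ is equivalent to the squared $H^1$ norm, uniformly for $|c|\le c_0$. Equation (14) has two consequences.

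**(a)** *Every eigenvalue $E$ of $H_M$ with $\operatorname{Re}E\le\Omega$ lies within $C\varepsilon_M$ of some $E_k$, uniformly for $|c|\le c_0$.*

Take $d=1$ and expand $\tilde\Psi$ in eigenfunctions of $H$ with coefficients $b_k$. Equation (14) gives

$$\sum_k\frac{|E_k-E|^2}{E_k+C_0}|b_k|^2\le C\varepsilon_M^2\sum_k|b_k|^2 .$$

Since $E$ is bounded, statement (a) follows.

**(b)** *A level of $H$ attracts at most as many eigenvalues of $H_M$ as its multiplicity.*

Suppose that $d$ eigenvalues tend to $E_*$ along a sequence of $M$. Choose corresponding subspaces $\mathcal W$, with bases whose images $\tilde\Psi$ are orthonormal. These images are bounded in Lipschitz norm, and the matrices of $\mathcal E$ are bounded by Eq. (13). A subsequence of the images converges uniformly and weakly in $H^1$, and the matrices converge along a further subsequence.

By Eq. (14), the limits span a $d$-dimensional invariant subspace of $H$ whose only eigenvalue is $E_*$. Since $H$ is self-adjoint, $E_*$ has multiplicity at least $d$.

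#### 3. No level is missed

We use continuation in the coupling, an idea also used in Dorlas's completeness proof for repulsive bosons [16]. Call a level *full* if it attracts exactly its multiplicity for all large $M$. At $c=0$ we have $H_M=\sum_jp_j^2$, and all levels are full by Sec. II B.

Let $\Omega$ lie outside the spectrum of $H$ at some coupling. By (a), for nearby couplings and large $M$, no eigenvalue of $H_M$ has real part $\Omega$. The numbers of eigenvalues of $H$ and of $H_M$ to the left of $\Omega$ are therefore locally constant in the coupling. By (b), these numbers agree for all large $M$ exactly when all levels below $\Omega$ are full. Hence *fullness of all levels below $\Omega$ is locally constant in the coupling.*

Now consider the couplings $tc$ with $0\le t\le1$. The contact form is bounded by a multiple of $q+C_0$, so the min–max principle gives a constant $C_1$ with

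$$E_k(s)+C_0\le e^{C_1|t-s|}\,[E_k(t)+C_0].$$

Fix a large $\Omega$. Let $n(t)$ be the number of indices $k$ with

$$E_k(t)+C_0\le(\Omega+C_0)\,e^{C_1(1-t)}.$$

The preceding inequality shows that $n(t)$ is nonincreasing.

We claim that the lowest $n(t)$ eigenvalues belong to full levels for every $t$. This is true at $t=0$. At any $t_0$, apply local constancy with a threshold in the gap just above $E_{n(t_0)}(t_0)$.

- If the claim holds at $t_0$, it holds for slightly larger $t$, because $n(t)\le n(t_0)$.
- If it holds for all $t<t_0$, it holds at $t_0$, because $n(t)\ge n(t_0)$.

The claim therefore holds at $t=1$. Since $\Omega$ was arbitrary, all levels are full. Together with (a), this proves the main result. ∎

## III. EXPLICIT BOUNDS FOR REPULSIVE BOSONS

### A. Bethe equations

Let $c>0$. For distinct real $\lambda_j$, the bosonic family

$$\varphi_w(g)=\sum_{\xi}g(\xi)\prod_{i\text{ left of }j}\Big(1+\frac{ic}{\xi_i-\xi_j}\Big)$$

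is nonzero and satisfies Eq. (3). The sum runs over the permutations of $\lambda$. With $\omega(u)=2\arctan(u/c)$, the family satisfies Eq. (9) if

$$\theta(\lambda_j)+\sum_i\omega(\lambda_j-\lambda_i)=2\pi I_j,\qquad I_j=\tfrac{N+1}2-j+l_j .\tag{15}$$

We take integers $\frac{M-1}2\ge l_1\ge\dots\ge l_N\ge-\frac{M-1}2$.

As in Ref. [17], these equations describe the critical point of a strictly convex function. Its asymptotic slope in a direction $y$ is

$$\pi M\sum_j|y_j|+\pi\sum_{i<j}|y_i-y_j|-2\pi\sum_jI_jy_j\ge\pi\sum_j|y_j| .$$

So there is a unique solution. It has $\lambda_1>\dots>\lambda_N$, because $\theta$ and $\omega$ are increasing. The $\binom{M+N-1}N$ solutions have distinct rapidity sets and therefore give the entire bosonic spectrum of $H_M$.

The exact ground-state rapidities $\lambda^0_j$ solve Eq. (15) with $l_j=0$ and with $\theta(\lambda)$ replaced by $L\lambda$ [13]. To compare the two, note that $(L-\theta')|Q|^2$ is a polynomial of degree $2M$. By the Padé property it vanishes to order $2M$ at the origin. Its leading coefficient then gives

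$$0\le L-\theta'(\lambda)=\frac{L}{|Q(\lambda)|^2}\Big(\frac{M!}{(2M)!}\Big)^2(L\lambda)^{2M}\le L\Big(\frac{eL\lambda}{4M}\Big)^{2M}.\tag{16}$$

The last step uses $|Q(\lambda)|\ge1$. This holds because $|Q|^2$ is a polynomial in $\lambda^2$ with positive coefficients and constant term 1 [18].

### B. Two particles

The form of the rate (1) is sharp for $H_M$. For two bosons the ground state has $\lambda_1=-\lambda_2=\lambda$ with $\theta(\lambda)+\omega(2\lambda)=\pi$. The left side has slope at most $L+4/c$, so

$$(L+4/c)(\lambda-\lambda_1^0)\ge L\lambda_1^0-\theta(\lambda_1^0).$$

Since $|Q|$ is bounded on $[0,\lambda_1^0]$ uniformly in $M$, Eq. (16) gives $E_1^M-E_1\ge(C'/M)^{2M}$ for some $C'>0$.

### C. Arbitrary particle number

We prove that *for all $N$, all $c>0$, and all odd $M\ge e\pi N/4$,*

$$0\le E_1^M-E_1\le\frac NM\Big(\frac{\pi N}L\Big)^2\Big(\frac{e\pi N}{4M}\Big)^{2M}.\tag{17}$$

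For $M\ge3N$ the right side is below $\frac{\pi^2}3(N/L)^2\,(0.13)^N$. With a fixed number of modes per particle, the error of the total energy thus vanishes exponentially in the thermodynamic limit.

#### 1. Upper bound

Take $l_j=0$, and put $k_0=\pi N/L$ and $\delta=(e\pi N/4M)^{2M}\le1$. By Eq. (16),

$$|L\lambda-\theta(\lambda)|\le\frac{Lk_0\delta}{2M+1}\qquad\text{for }|\lambda|\le k_0 .$$

In particular $\theta(k_0)\ge\pi(N-1)\ge\theta(\lambda_1)$. The same argument applies to $\lambda_N$ and to $\lambda^0$, so all $|\lambda_j|$ and $|\lambda_j^0|$ are at most $k_0$.

At an index that maximizes $\lambda_j-\lambda_j^0$, the sum over $\omega$ in Eq. (15) is at least as large for $\lambda$ as for $\lambda^0$. Hence $\theta(\lambda_j)\le L\lambda_j^0$ there, and $\lambda_j-\lambda_j^0\le k_0\delta/(2M+1)$. The minimum is bounded in the same way. Therefore

$$\sum_j\big[\lambda_j^2-(\lambda_j^0)^2\big]\le\frac{2Nk_0^2\delta}{2M+1},$$

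which gives the upper bound.

#### 2. Lower bound

Let $\lambda$ be any solution of Eq. (15), with mean $\bar\lambda$. Define

$$2\pi I'_j=L(\lambda_j-\bar\lambda)+\sum_i\omega(\lambda_j-\lambda_i).$$

The $I'_j$ sum to zero, and $\theta'\le L$ implies $I'_j-I'_{j+1}\ge1$. Thus $\sum_{j\le r}I'_j\ge r(N-r)/2$. The corresponding sum for $\lambda^0$ equals $r(N-r)/2$.

Put $d_j=\lambda_j-\bar\lambda-\lambda_j^0$ and $S_r=\sum_{j\le r}d_j$, so that $S_0=S_N=0$. Subtracting the two sums and using the concavity of $\omega$ on $(0,\infty)$ gives

$$0\le LS_r+\sum_{j\le r<i}\omega'_{ji}\,(d_j-d_i),\qquad\omega'_{ji}=\omega'(\lambda_j^0-\lambda_i^0).\tag{18}$$

Suppose that the smallest $S_r$ is negative. The positive weights $\omega'_{ji}$ increase with $j$ and decrease with $i$. Summation by parts, with all $S_j\ge S_r$, gives

$$\sum_{j\le r}\omega'_{ji}d_j\le\omega'_{1i}S_r,\qquad-\sum_{i>r}\omega'_{ji}d_i\le\omega'_{jN}S_r .$$

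The right side of Eq. (18) would then be negative. Hence all $S_r\ge0$, and

$$\sum_j\lambda_j^2\ge\sum_j(\lambda_j^0+d_j)^2\ge E_1+2\sum_{r<N}(\lambda_r^0-\lambda_{r+1}^0)S_r\ge E_1 .$$

This proves Eq. (17). ∎

## IV. CONCLUSION AND OUTLOOK

For the contact gas on a ring, the explicit three-body Hamiltonian (8) converges as $(C/M)^{2M}$, compared with the $M^{-3}$ observed for the Jastrow-transformed Hamiltonian [1] at equal Fock-space dimension. The rate is proved for ground and excited states, for all statistics, and for both signs of the coupling. It covers all the systems studied numerically in Ref. [1].

The result has limits. The Hamiltonian $H_M$ is not a plane-wave projection of $e^{-\tau}He^{\tau}$, so our proof does not explain the $M^{-3}$ law of that scheme. The total momentum is not diagonal in the Fock basis. The constants are explicit only for the repulsive Bose ground state. Most importantly, the construction rests on the Yang–Baxter equation, and we make no claim for external potentials, where the method of Ref. [1] remains applicable. An $N$-uniform bound like Eq. (17) for fermions, and the order that survives in a trap, are open questions.

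## APPENDIX: DIMENSION OF THE SOLUTION SPACE

Fix a reference ordering with functional $\varphi_0$, and write $\varphi_w=\varphi_0R_w$. Each $R_w$ is the identity plus terms that lower the degree, and it is polynomial in $c$. With $Q_j^\pm=Q(\pm X_j)$, Eq. (9) says that $\varphi_0$ annihilates the ranges of

$$K_{j,v}=R_{jv}Q_j^--R_{vj}Q_j^+ .$$

Exchanging two neighbors $i,l$ in $v$ multiplies $K_{j,v}$ on the right by the invertible operator $R_{il}$. One operator $K_j$ per particle therefore suffices. Because $M$ is odd,

$$K_jg=\sigma X_j^Mg+\text{terms of lower total degree},\qquad\sigma=-2(iL)^M\frac{M!}{(2M)!}\ne0 .$$

Call a monomial *reduced* if its degree in each variable is below $M$. Modulo the ranges of the $K_j$, every polynomial equals a combination of the $M^N$ reduced monomials, with coefficients polynomial in $c$. It remains to show that these monomials are independent modulo the ranges.

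Let $u$ be an ordering of the particles other than $i,j$. Then

$$K_{i,ju}Q_j^-+K_{j,ui}Q_i^+=R_{iju}Q_i^-Q_j^--R_{uij}Q_i^+Q_j^+ .$$

The products $Q_i^\pm Q_j^\pm$ commute with $R_{ij}$. Multiplying on the right by $R_{ij}$ therefore exchanges $i$ and $j$ on the right side. It follows that

$$K_{i,ju}Q_j^-R_{ij}-K_{i,uj}Q_j^+=K_{j,iu}Q_i^--K_{j,ui}Q_i^+R_{ij}.$$

This identity has the form

$$K_iT_{ij}=K_jT_{ji},\qquad T_{ij}g=\sigma X_j^Mg+\text{terms of lower total degree}.\tag{A1}$$

Suppose that a nonzero combination of reduced monomials equals $\sum_jK_jg_j$. Choose the $g_j$ with $d=\max_j\deg g_j$ minimal, and let $\hat g_j$ be their parts of degree $d$. The part of degree $d+M$ of the sum is $\sigma\sum_jX_j^M\hat g_j$. It contains no reduced monomial and must therefore vanish.

The powers $X_1^M,\dots,X_N^M$ form a regular sequence. Hence $\hat g_j=\sum_iX_i^Mt_{ji}$ with homogeneous polynomials $t_{ji}=-t_{ij}$. By Eq. (A1), replacing $g_j$ with $g_j-\sigma^{-1}\sum_iT_{ji}t_{ji}$ leaves the sum unchanged. It also lowers $d$, which is a contradiction.

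The values of $\varphi_0$ on the reduced monomials are thus free coordinates on $\mathcal U$, and all other values depend polynomially on $c$. ∎
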